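\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tm}{T_{max}}

\begin{document}
\title{A short proof of hotspot formation in thermoviscoelasticity\\
with temperature-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Winkler has shown that the temperature in a Kelvin-Voigt model can blow up in finite time if viscosity and stiffness
grow fast enough with it. We give a short proof of this in every space dimension. The main step, which excludes
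singularities at bounded temperature, is obtained from two standard linear estimates and a two-point maximum principle.
The argument also removes all size restrictions on the initial velocity.\\[5pt]
{\bf Key words:} thermoviscoelasticity; blow-up; extensibility criterion; doubling of variables\\
{\bf MSC 2020:} 74H35 (primary); 35B44, 35B50, 74F05 (secondary)
\end{abstract}

\section{Introduction}

A vibrating viscoelastic body heats up. In one-dimensional models whose viscosity does not respond to this heating,
smooth solutions are known to exist globally for large data (\cite{dafermos}, \cite{racke_zheng}).
The picture is more varied when viscosity and stiffness are both proportional to a function $\gamma$ of the temperature.
Under suitable structural assumptions, the literature provides global generalized solutions (\cite{CLW}),
global classical solutions for small data (\cite{claes_win}), long lifespans for slowly varying $\gamma$ (\cite{meyer}),
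and, on intervals, global classical solutions for large data and certain concave $\gamma$ (\cite{meyer_win}).
If $\gamma$ is nondecreasing and $\frac1\gamma$ is integrable, however, Winkler \cite{win} proved that
the temperature may become unbounded in finite time.

\medskip\noindent
{\bf Main results.}\quad
Our aim is to simplify the proof in \cite{win}, which is the only one known to us. Throughout, $\Om\subset\R^n$, $n\ge1$,
is a bounded domain with smooth boundary, $a$ and $D$ are positive constants, and we study
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_{tt}=\na\cdot(\gamma(\Theta)\na u_t)+a\na\cdot(\gamma(\Theta)\na u)+\na\cdot f(\Theta), & x\in\Om,\ t>0,\\[1mm]
\Theta_t=D\Delta\Theta+\gamma(\Theta)|\na u_t|^2+f(\Theta)\cdot\na u_t, & x\in\Om,\ t>0,\\[1mm]
u=0,\quad \frac{\pa\Theta}{\pa\nu}=0, & x\in\pO,\ t>0,\\[1mm]
(u,u_t,\Theta)(x,0)=(u_0,u_{0t},\Theta_0)(x), & x\in\Om.
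\end{array}\right.
\end{equation}
The standing hypotheses are
\begin{equation}\label{gf}
\gamma\in C^2([0,\infty)),\quad \gamma>0,\qquad f\in C^2([0,\infty);\R^n),\quad f(0)=0,
\end{equation}
and, with some $\beta\in(0,1)$,
\begin{equation}\label{init}
\left\{\begin{array}{l}
u_0\in C^2(\bom),\quad u_{0t},\Theta_0\in C^{1+\beta}(\bom),\quad \Theta_0\ge0,\\[1mm]
u_0=u_{0t}=\frac{\pa\Theta_0}{\pa\nu}=0\quad\mbox{on }\pO.
\end{array}\right.
\end{equation}
The blow-up theorems concern the following local solution
(\cite[Proposition 1.1]{win}, the Dirichlet version of \cite[Theorem 1.1]{claes_win}).

\begin{prop}\label{prop_loc}
Under \eqref{gf} and \eqref{init}, problem \eqref{0} has a classical solution on a time interval $(0,\tm)$,
$\tm\in(0,\infty]$, with $\Theta\ge0$ and
\[
u,\ u_t,\ \Theta\in C^{1,0}(\bom\times[0,\tm))\cap C^{2,1}(\bom\times(0,\tm)),
\]
such that either $\tm=\infty$ or
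\begin{equation}\label{Ext}
\limsup_{t\nearrow\tm}\Big\{\|u_t(\cdot,t)\|_{W^{1,p}(\Om)}+\|\Theta(\cdot,t)\|_{L^\infty(\Om)}\Big\}=\infty
\qquad\mbox{whenever $p\ge2$ and $p>n$.}
\end{equation}
\end{prop}

This statement only specifies the object under study: below, $(\tm,u,\Theta)$ may be any triple with these properties.
No other result of \cite{win} is assumed.

\medskip\noindent
{\bf Singularities require unbounded temperature.}\quad
Most of the work in \cite{win} goes into removing $u_t$ from \eqref{Ext}.

\begin{prop}\label{prop_ext}
Assume \eqref{gf} and \eqref{init}. If $\tm<\infty$, then
$\limsup_{t\nearrow\tm}\|\Theta(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
\end{prop}

Supposing $\Theta$ to be bounded, the proof in \cite{win} runs a Moser iteration for $u$ and $v:=u_t+au$, and deduces
that $v$ is H\"older continuous. It then estimates $\io|\na v|^p+\io|\na u|^{p+2}+\io|\na\Theta|^p$, which requires
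differentiating the equations, two interpolation inequalities, and control of several boundary integrals.

We keep the idea of using H\"older continuity of $v$, but otherwise follow a single number, $m=1+\sup|\na v|$.
The heat source is $O(m^2)$, so a bounded temperature has gradient $O(m)$. On the length scale $\frac1m$, the equation for $v$
therefore has uniformly Lipschitz diffusivity, while $v$ oscillates very little if $m$ is large.
The maximum principle turns this into $|\na v|\le\frac m2$, and so $m$ cannot be large.

\medskip\noindent
{\bf Blow-up for arbitrary initial velocities.}\quad
As in \cite{win}, we now assume in addition that for some $\Lambda>0$,
\begin{equation}\label{growth}
\gamma'\ge0\quad\mbox{and}\quad |f|^2\le\Lambda\gamma\quad\mbox{on }[0,\infty),
\qquad\mbox{and}\qquad \int_0^\infty\frac{d\xi}{\gamma(\xi)}<\infty.
\end{equation}
Then every sufficiently large initial strain produces a hotspot.

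\begin{theo}\label{theo1}
Assume \eqref{gf} and \eqref{growth}, and let $T>0$. There is $C=C(\Om,a,\gamma,f,T)>0$ such that for every $D>0$ and all
data satisfying \eqref{init} and $\io|\na u_0|^2\ge C$,
\begin{equation}\label{bu}
\tm\le T\qquad\mbox{and}\qquad\limsup_{t\nearrow\tm}\|\Theta(\cdot,t)\|_{L^\infty(\Om)}=\infty.
\end{equation}
\end{theo}

In a hot body, a small strain is enough.

\begin{theo}\label{theo2}
Assume \eqref{gf} and \eqref{growth}, and let $T>0$ and $\eta>0$. There is $C=C(\Om,a,\gamma,f,T,\eta)>0$ such that
\eqref{bu} holds for every $D>0$ and all data satisfying \eqref{init} as well as
\[
\io|\na u_0|^2\ge\eta\qquad\mbox{and}\qquad\Theta_0\ge C\quad\mbox{in }\Om.
\]
\end{theo}

\noindent
{\bf Remark.}\quad
i) These results contain Theorems 1.3 and 1.4 of \cite{win}, where the constants also depend on the fixed domain.
The first of those requires $\io|\na u_0|^2\ge C\io u_0^2+C\io u_{0t}^2+C$, and in the second the temperature threshold
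depends on an upper bound for $\io u_0^2+\io u_{0t}^2$.

\smallskip\noindent
ii) The variable $v$ is taken from \cite{claes_win} and \cite{win}. The method of Lemma \ref{lem_two} is the doubling of
variables due to Kruzhkov \cite{kruzhkov} and to Ishii and Lions \cite{ishii_lions}; see \cite{AC} and \cite{PP} for later
parabolic versions. Section \ref{sect3} follows Winkler's strategy of bounding $\na u_t$ and $\na v$ and comparing the two.
In particular, Lemma \ref{lem_heat} is essentially \cite[Lemmas 3.1 and 3.6]{win}, and the functional in its proof
was used earlier for the thermistor problem by Antontsev and Chipot \cite{antontsev_chipot}.
Our change in that section is a cutoff in time, which replaces a Gronwall argument and eliminates $u_{0t}$.

\section{Solutions with bounded temperature. Proof of Proposition \ref{prop_ext}}

We write $Q_\tau:=\Om\times(0,\tau)$ and $v:=u_t+au$. Both $u_t$ and $v$ vanish on $\pO$, and
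\begin{equation}\label{v}
v_t=\na\cdot\big(\gamma(\Theta)\na v+f(\Theta)\big)+au_t\qquad\mbox{in }Q_{\tm}.
\end{equation}
Solving $u_t+au=v$ for $u$ gives $u_t=v-ae^{-at}u_0-a\int_0^te^{-a(t-s)}v(\cdot,s)\,ds$, whence
\begin{equation}\label{ut}
\|\na^ku_t\|_{L^\infty(Q_\tau)}\le a\|\na^ku_0\|_{L^\infty(\Om)}+2\|\na^kv\|_{L^\infty(Q_\tau)}
\qquad\mbox{for $k\in\{0,1\}$ and $\tau<\tm$.}
\end{equation}
Constants in this section may depend on the solution, but never on $\tau$.

\subsection{Bounds for $v$ and $\na\Theta$ from linear theory}

We use two standard facts about linear scalar equations.

\smallskip\noindent
{\bf (A)} \emph{The De Giorgi-Nash estimate} (\cite[Chapter III, Theorems 7.1 and 10.1]{LSU}).
Given $K\ge1$ and $T>0$, there are $\alpha\in(0,1)$ and $C>0$ with the following property. Let $\tau\in(0,T]$, and let $b,F,g$ be bounded and
measurable with $\frac1K\le b\le K$. If $w\in C^{1,0}(\overline{Q_\tau})$ vanishes on $\pO\times[0,\tau]$ and is a weak solution of
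$w_t=\na\cdot(b\na w+F)+g$, then
\[
\|w\|_{C^{\alpha,\frac\alpha2}(\overline{Q_\tau})}
\le C\Big\{\|w(\cdot,0)\|_{C^1(\bom)}+\|F\|_{L^\infty(Q_\tau)}+\|g\|_{L^\infty(Q_\tau)}\Big\}.
\]
(The bound is linear in the data by homogeneity. It is uniform in $\tau$ because $(b,F,g)$ can be extended by $(1,0,0)$ up to time $T$.)

\smallskip\noindent
{\bf (B)} \emph{Smoothing by the Neumann heat semigroup} (\cite[Lemma 1.3 (ii)]{win2010}).
There is $C>0$ such that $\|\na e^{t\Delta}\varphi\|_{L^\infty(\Om)}\le Ct^{-1/2}\|\varphi\|_{L^\infty(\Om)}$ for all $t>0$ and
$\varphi\in L^\infty(\Om)$.

\smallskip
When (A) is applied to \eqref{v}, the term $au_t$ can be absorbed on a short time interval.

\begin{lem}\label{lem_hoelder}
If $\tm<\infty$ and $\Theta$ is bounded, then there is $\alpha\in(0,1)$ such that
\[
\sup_{t\in(0,\tm)}\Big\{\|v(\cdot,t)\|_{C^\alpha(\bom)}+\|u_t(\cdot,t)\|_{L^\infty(\Om)}\Big\}<\infty.
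\]
\end{lem}

\begin{proof}
Let $M(\tau):=1+\|v\|_{L^\infty(Q_\tau)}$. Since $\gamma(\Theta)$, $\frac1{\gamma(\Theta)}$ and $f(\Theta)$ are bounded,
(A) and \eqref{ut} provide $\alpha\in(0,1)$ and $c_1>0$ with
\begin{equation}\label{h1}
\|v\|_{C^{\alpha,\frac\alpha2}(\overline{Q_\tau})}\le c_1M(\tau)\qquad\mbox{for all }\tau\in(0,\tm).
\end{equation}
Fix $t_1\in(0,\tm)$ with $c_1(\tm-t_1)^{\alpha/2}\le\frac12$. For $\tau\in(t_1,\tm)$, the H\"older bound in time contained in \eqref{h1}
gives $M(\tau)\le M(t_1)+\frac12M(\tau)$. Thus $M$ is bounded, and the claim follows from \eqref{h1} and \eqref{ut}.
\end{proof}

Although the heat source is quadratic, $\na\Theta$ is bounded linearly in terms of
\[
m(\tau):=1+\|\na v\|_{L^\infty(Q_\tau)},\qquad\tau\in(0,\tm).
\]

\begin{lem}\label{lem_theta}
Suppose that $\tm<\infty$ and that $\Theta$ is bounded, and let $t_0\in(0,\tm)$. Then there is $C>0$ such that
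\[
|\na\Theta|\le Cm(\tau)\quad\mbox{in }\bom\times[t_0,\tau]\qquad\mbox{for all }\tau\in(t_0,\tm).
\]
\end{lem}

\begin{proof}
Let $m:=m(\tau)$ and $h:=\Theta_t-D\Delta\Theta+m^2\Theta$. By \eqref{0} and \eqref{ut}, $|h|\le c_1m^2$ in $Q_\tau$ with some $c_1>0$.
Applying (B) in the representation
\[
\Theta(\cdot,t)=e^{-m^2t}e^{Dt\Delta}\Theta_0+\int_0^te^{-m^2s}e^{Ds\Delta}h(\cdot,t-s)\,ds,
\]
we find $c_2>0$ such that for $t\in[t_0,\tau]$,
\[
\|\na\Theta(\cdot,t)\|_{L^\infty(\Om)}\le c_2t_0^{-1/2}+c_2m^2\int_0^\infty s^{-1/2}e^{-m^2s}\,ds
=c_2t_0^{-1/2}+c_2\sqrt\pi\,m.
\]
As $m\ge1$, this is the claim.
\end{proof}

\subsection{A two-point maximum principle. The extensibility criterion}

The following elementary lemma supplies the factor $\frac12$ that closes the estimate for $m$.

\begin{lem}\label{lem_two}
For $K\ge1$ and $\alpha\in(0,1)$ there is $m_0=m_0(\Om,K,\alpha)>0$ with the following property.
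Let $m\ge m_0$ and $t_0<\tau$, let $w\in C^{2,1}(\bom\times[t_0,\tau])$ vanish on $\pO\times[t_0,\tau]$, and let
$b:\bom\times[t_0,\tau]\to[\frac1K,\infty)$. Suppose that for all $x,y\in\bom$ and $t\in[t_0,\tau]$,
\begin{align}
|(w_t-b\Delta w)(x,t)|&\le Km^2, & |b(x,t)-b(y,t)|&\le Km|x-y|,\label{t1}\\
|w(x,t)-w(y,t)|&\le K|x-y|^\alpha, & |w(x,t_0)-w(y,t_0)|&\le K|x-y|.\label{t2}
\end{align}
Then $|\na w|\le\frac m2$ in $\Om\times[t_0,\tau]$.
\end{lem}

\begin{proof}
Put $L:=nK^2$, $r:=\frac1{4Lm}$ and $\omega(s):=\frac m2s-Lm^2s^2$. On $[0,r]$ we have
\[
\omega(s)\ge\frac m4s,\qquad 0\le\omega'\le\frac m2\qquad\mbox{and}\qquad\omega''=-2Lm^2,
\]
and $\omega(r)=\frac1{16L}$ does not depend on $m$. The function $\delta:={\rm dist}(\cdot,\pO)$ is of class $C^2$, with $|\na\delta|=1$,
in a neighborhood of $\pO$ in $\bom$ (\cite[Lemma 14.16]{GT}). We can therefore fix $m_0\ge4K$ so large that for $m\ge m_0$ we have
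$Kr^\alpha\le\omega(r)$, and that on $\{x\in\Om:\delta(x)<r\}$ the function $\delta$ is $C^2$ with $|\Delta\delta|\le m$.

Since $\omega(s)\le\frac m2s$, it suffices to show that
\[
|w(x,t)-w(y,t)|-\omega(|x-y|)\le0\qquad\mbox{for $x,y\in\bom$ with $|x-y|\le r$ and $t\in[t_0,\tau]$.}
\]
Suppose instead that the left-hand side attains a positive maximum at $(x,y,t)$, and let $\rho:=|x-y|$.
By \eqref{t2} and the choice of $m_0$, we have $0<\rho<r$ and $t>t_0$. Moreover, $x$ and $y$ do not both lie on $\pO$.
After exchanging them and replacing $w$ by $-w$ if necessary, we may assume that $x\in\Om$ and $w(x,t)>w(y,t)$.
Maximality in time then gives
\begin{equation}\label{t3}
w_t(x,t)\ge w_t(y,t).
\end{equation}

\emph{Case 1: $y\in\pO$.} Here $\delta(x)\le\rho<r$. Pairing any $x'$ near $x$ with its nearest boundary point, we obtain
\[
w(x',t)-\omega(\delta(x'))\le w(x,t)-\omega(\rho)\le w(x,t)-\omega(\delta(x)).
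\]
So $w(\cdot,t)-\omega(\delta)$ has a local maximum at $x$, and at this point
\[
\Delta w\le\omega''(\delta)+\omega'(\delta)\Delta\delta\le-2Lm^2+\frac12m^2\le-\frac32Lm^2.
\]
By \eqref{t1}, $w_t(x,t)\le(-\frac32n+1)Km^2<0=w_t(y,t)$, contrary to \eqref{t3}.

\smallskip
\emph{Case 2: $y\in\Om$.} Let $b_1:=b(x,t)$ and $b_2:=b(y,t)$. Choose an orthonormal basis $e_1,\dots,e_n$ with $e_1=\frac{x-y}\rho$,
and write $\pa_i$ for the derivative along $e_i$. Moving only $x$, or only $y$, along $e_1$ shows that both $\pa_1^2w(x,t)$ and
$-\pa_1^2w(y,t)$ are at most $\omega''(\rho)=-2Lm^2$. Hence
\[
b_1\pa_1^2w(x,t)-b_2\pa_1^2w(y,t)\le-4nKm^2.
\]
For $2\le i\le n$, the function
\[
s\mapsto w\big(x+s\sqrt{b_1}\,e_i,t\big)-w\big(y+s\sqrt{b_2}\,e_i,t\big)
-\omega\Big(\sqrt{\rho^2+s^2\big(\sqrt{b_1}-\sqrt{b_2}\big)^2}\Big)
\]
has a local maximum at $s=0$. Its second derivative there is nonpositive, so by \eqref{t1},
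\[
b_1\pa_i^2w(x,t)-b_2\pa_i^2w(y,t)\le\frac{\omega'(\rho)}\rho\big(\sqrt{b_1}-\sqrt{b_2}\big)^2
\le\frac m{2\rho}|b_1-b_2|\le\frac12Km^2.
\]
Adding these $n$ inequalities and using \eqref{t1} at both points yields
\[
w_t(x,t)-w_t(y,t)\le\Big(-4n+\frac{n-1}2+2\Big)Km^2<0,
\]
which again contradicts \eqref{t3}.
\end{proof}

It remains to apply this to $v$.

\begin{proof}[Proof of Proposition \ref{prop_ext}]
If the claim fails, then $\tm<\infty$ and $\Theta$ is bounded. Fix $t_0\in(0,\tm)$. By \eqref{v},
\[
v_t-\gamma(\Theta)\Delta v=\gamma'(\Theta)\na\Theta\cdot\na v+f'(\Theta)\cdot\na\Theta+au_t.
\]
According to Lemmas \ref{lem_hoelder} and \ref{lem_theta}, on $\bom\times[t_0,\tau]$ the right-hand side is $O(m(\tau)^2)$ and
$\na(\gamma(\Theta))$ is $O(m(\tau))$, uniformly in $\tau\in(t_0,\tm)$. Since $\Om$ is a smooth bounded domain, the Lipschitz constant of
any $\varphi\in C^1(\bom)$ is at most $C(\Om)\|\na\varphi\|_{L^\infty(\Om)}$; we use this for $\gamma(\Theta(\cdot,t))$ and for $v(\cdot,t_0)$.
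Together with the H\"older bound from Lemma \ref{lem_hoelder}, this shows that $w:=v$, $b:=\gamma(\Theta)$ and $m:=m(\tau)$ satisfy
$b\ge\frac1K$, \eqref{t1} and \eqref{t2}, with $K$ and $\alpha$ independent of $\tau$.

Whenever $m(\tau)\ge m_0$, Lemma \ref{lem_two} therefore gives $m(\tau)\le m(t_0)+\frac12m(\tau)$. Thus
\[
m(\tau)\le\max\{m_0,2m(t_0)\}\qquad\mbox{for all }\tau\in(t_0,\tm).
\]
By \eqref{ut} and Lemma \ref{lem_hoelder}, $u_t$ and $\na u_t$ are then bounded in $Q_{\tm}$, which contradicts \eqref{Ext}.
\end{proof}

\section{Finite lifespan for rapidly growing $\gamma$}\label{sect3}

\subsection{A bound on the initial strain of solutions existing beyond time $T$}

From now on we also assume \eqref{growth}. Young's inequality then gives
\begin{equation}\label{young}
\gamma(\xi)|z|^2+f(\xi)\cdot z\ge\frac12\gamma(\xi)|z|^2-\frac\Lambda2\qquad\mbox{for all $\xi\ge0$ and $z\in\R^n$.}
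\end{equation}
We fix $T>0$, denote the norm in $L^2(Q_T)$ by $\|\cdot\|$, and set, for $\theta\ge0$,
\[
\psi(\theta):=\int_\theta^\infty\frac{d\xi}{\gamma(\xi)},\qquad
\gamma_\theta:=\gamma\Big(\big(\theta-\tfrac{\Lambda T}2\big)_+\Big)\qquad\mbox{and}\qquad
E(\theta):=2|\Om|\psi(\theta)+\frac{\Lambda|\Om|T}{\gamma_\theta}.
\]
The heat equation limits the strain rate of any solution that survives beyond time $T$.

\begin{lem}\label{lem_heat}
If $\tm>T$ and $\Theta_0\ge\theta\ge0$, then $\gamma(\Theta)\ge\gamma_\theta$ in $Q_T$, and $\|\na u_t\|^2\le E(\theta)$.
\end{lem}

\begin{proof}
By \eqref{young}, $\Theta_t\ge D\Delta\Theta+\frac12\gamma(\Theta)|\na u_t|^2-\frac\Lambda2$. The comparison principle gives
$\Theta\ge\theta-\frac{\Lambda t}2$, and the first claim follows since $\Theta\ge0$ and $\gamma'\ge0$.
Testing the same differential inequality with $\frac2{\gamma(\Theta)}$, we obtain
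\[
-2\frac d{dt}\io\psi(\Theta)\ge2D\io\frac{\gamma'(\Theta)}{\gamma^2(\Theta)}|\na\Theta|^2+\io|\na u_t|^2-\frac{\Lambda|\Om|}{\gamma_\theta}
\qquad\mbox{on }(0,T).
\]
Now integrate in time and use that $\gamma'\ge0$, $\psi\ge0$ and $\psi(\Theta_0)\le\psi(\theta)$.
\end{proof}

The wave equation converts this into a bound on the initial strain.

\begin{lem}\label{lem_strain}
There is $C_0=C_0(\Om,a,\gamma(0),T)>0$ such that if $\tm>T$ and $\Theta_0\ge\theta\ge0$, then
\[
\io|\na u_0|^2\le C_0E(\theta).
\]
\end{lem}

\begin{proof}
We test $u_{tt}=\na\cdot(\gamma(\Theta)\na v+f(\Theta))$ with $2v$. By \eqref{young}, Lemma \ref{lem_heat} and the identity $v_t=u_{tt}+au_t$,
\[
\gamma_\theta\io|\na v|^2\le\Lambda|\Om|-2\io u_{tt}v=\Lambda|\Om|+2a\io u_t^2+\frac d{dt}\io(u_t^2-2u_tv)\qquad\mbox{on }(0,T).
\]
Multiply by $\zeta^2$, where $\zeta(t):=\sin\frac{\pi t}T$, and integrate by parts in time. As $\zeta(0)=\zeta(T)=0$,
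\[
\gamma_\theta\|\zeta\na v\|^2\le\Lambda|\Om|T+\Big(2a+\frac{2\pi}T\Big)\|u_t\|^2+\frac{4\pi}T\|u_t\|\,\|\zeta v\|.
\]
We divide by $\gamma_\theta\ge\gamma(0)$, apply the Poincar\'e inequality to $u_t$ and $v$, and use Lemma \ref{lem_heat}. With $E:=E(\theta)$
and some $c_1=c_1(\Om,a,\gamma(0),T)>0$, this gives
\[
\|\zeta\na v\|^2\le c_1E+c_1\sqrt E\,\|\zeta\na v\|,\qquad\mbox{and hence}\qquad\|\zeta\na v\|\le(c_1+1)\sqrt E.
\]
Finally, the definition of $v$ shows that
\[
a\na u_0=\na v(\cdot,t)-\na u_t(\cdot,t)-a\int_0^t\na u_t(\cdot,s)\,ds.
\]
Multiplying by $\zeta$ and taking norms in $L^2(Q_T)$, we conclude that
\[
a\sqrt{T/2}\;\|\na u_0\|_{L^2(\Om)}\le\|\zeta\na v\|+(1+aT)\|\na u_t\|\le(c_1+2+aT)\sqrt E.\qedhere
\]
\end{proof}

\subsection{Blow-up. Proofs of Theorems \ref{theo1} and \ref{theo2}}

Neither $C_0$ nor the function $E$ depends on $D$ or on the initial data, so only the choice of $\theta$ remains.

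\begin{proof}[Proof of Theorem \ref{theo1}]
Take any $C>C_0E(0)$. If $\io|\na u_0|^2\ge C$, then Lemma \ref{lem_strain} with $\theta=0$ shows that $\tm\le T$,
and Proposition \ref{prop_ext} gives \eqref{bu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
By \eqref{growth}, $\psi(\theta)\to0$ and $\gamma_\theta\to\infty$ as $\theta\to\infty$. We can thus pick $C>0$ with $C_0E(C)<\eta$.
If $\io|\na u_0|^2\ge\eta$ and $\Theta_0\ge C$, then Lemma \ref{lem_strain} with $\theta=C$ shows that $\tm\le T$,
and Proposition \ref{prop_ext} again gives \eqref{bu}.
\end{proof}

\end{document}
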